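\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Point}[Theorem]{}
\numberwithin{equation}{section}
\newcommand{\BC}{\mathbb{C}}\newcommand{\BF}{\mathbb{F}}
\newcommand{\CO}{\mathcal{O}}\newcommand{\CB}{\mathcal{B}}\newcommand{\CF}{\mathcal{F}}
\newcommand{\CN}{\mathcal{N}}\newcommand{\CE}{\mathcal{E}}\newcommand{\CG}{\mathcal{G}}
\newcommand{\Fp}{\mathfrak{p}}\newcommand{\Fq}{\mathfrak{q}}\newcommand{\FD}{\mathfrak{D}}
\newcommand{\dbl}{[\![}\newcommand{\dbr}{]\!]}\newcommand{\dpl}{(\!(}\newcommand{\dpr}{)\!)}
\newcommand{\ulM}{\underline{M}}\newcommand{\ulN}{\underline{N}}
\newcommand{\Koh}{\mathrm{H}}\newcommand{\Art}{\mathrm{Art}}\newcommand{\alg}{\mathrm{alg}}
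\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\capa}{cap}\DeclareMathOperator{\Vdm}{Vdm}
\DeclareMathOperator{\coker}{coker}

\title{Periods of Drinfeld modules and local shtukas\\ without complex multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hartl and Singh expressed the valuations of the $v$-adic periods of an $A$-motive with complex multiplication by local factors of Artin $L$-series. We remove the hypotheses of complex multiplication and of good reduction. For $A$-motives of rank $n$ over a field of endomorphisms and of signature $(1,n-1)$, the mean valuation of a period is given by Artin $L$-series at $s=1$ and $s=n$. No other signature admits a formula that depends only on the weights. For an arbitrary $A$-motive we compute the transfinite diameter of its set of $v$-adic periods. We deduce a product formula for the periods of every Drinfeld module. The product equals $1$ exactly when the module has potentially good reduction everywhere.
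\end{abstract}

\section{Introduction}

Colmez \cite{Col} computed the $p$-adic valuations of the periods of abelian varieties with complex multiplication and conjectured a product formula for them. Hartl and Singh \cite{HS} carried this theory over to function fields. Their main result \cite[Theorem~1.3]{HS} gives the valuations of the periods of a CM $A$-motive at a finite place in terms of an Artin $L$-series and its conductor. They also proved the product formula for the Carlitz module. For CM Drinfeld modules it follows from Wei's formula \cite{Wei} for the Taguchi height; see \cite{HS2}.

In this article we treat $A$-motives without complex multiplication. The valuation of a single period then depends on the cycle and on the motive in an essential way; see Example~\ref{ExRank2}. Exact formulas reappear when one considers the periods of all cycles together.

We use the notation of \cite{HS}. Thus $Q$ is the function field of a smooth projective geometrically irreducible curve over $\BF_q$, and $A\subset Q$ is the ring of functions regular outside a closed point $\infty$. For a finite extension $K$ of $Q$ put $H_K:=\Hom_Q(K,Q^\alg)$. A place $v$ of $Q$ has residue field $\BF_v$ with $q_v$ elements. We fix an embedding of $Q^\alg$ into the completed algebraic closure $\BC_v$ of $Q_v$, and a uniformizer $z\in Q$ at $v$ with image $\zeta\in\BC_v$. We normalize $v(\zeta)=1$ and $|\,.\,|_v=q_v^{-v(\,.\,)}$. Haar measures have total mass $1$.

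Let $\ulM=(M,\tau_M)$ be an $A$-motive over $K\subset Q^\alg$ and let $v\ne\infty$. Put $\Fp:=\sigma^*M\otimes_{A_K}K\dbl z-\zeta\dbr$, and let $\Fq:=\tau_M^{-1}(M\otimes_{A_K}K\dbl z-\zeta\dbr)$ be the Hodge-Pink lattice. A de Rham class $\omega\in\Fp$ and a cycle $u\in\Koh_{1,v}(\ulM,Q_v)$ have a period $\langle\omega,u\rangle_v\in\BC_v\dpl z-\zeta\dpr$. The valuation of its leading coefficient is denoted $v(\int_u\omega)$. In \cite{HS} the size of $\omega$ is measured by a model with good reduction. In general we use a limit in the style of Tate.

\begin{Definition}\label{DefNorm}
Let $F$ be the fraction field of $A\otimes_{\BF_q}\BC_v$ with its Gauss absolute value. Let $\|\,.\,\|_b$ be the maximum norm for a basis $b$ of $M\otimes_{A_K}F$, and write $\tau(m):=\tau_M(\sigma^*m)$. The \emph{canonical norm} is
\[
\|m\|_v\;:=\;\lim_{i\to\infty}\|\tau^i(m)\|_b^{1/q^i}.
\]
Through $\tau_M$ it induces a norm on $\sigma^*M\otimes_K\BC_v$. For every quotient module $W$ of $\Fp$ of finite length we give $W\otimes_K\BC_v$ the resulting quotient norm.
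\end{Definition}

The limit exists and is independent of $b$ by Lemma~\ref{LemNorm}. If $\ulM$ has a good model $\mathcal M$, the norm on $W$ is the one defined by the image of $\sigma^*\mathcal M$.

Now let $E$ be a finite separable field extension of $Q$ whose ring of integers $\CO_E$ acts on $\ulM$, and write $\operatorname{rk}\ulM=n\,[E:Q]$. Complex multiplication is the case $n=1$. Assume that $K$ is Galois over $Q$ and contains the conjugates of $E$. Then $\Fp$ and $\Fq$ are direct sums of eigenspaces $\Fp_\varphi$ and $\Fq_\varphi$ of rank $n$, for $\varphi\in H_E$. There are a basis $(e_i)$ of $\Fp_\varphi$ and integers $d_{\varphi,1}\le\dots\le d_{\varphi,n}$, the \emph{weights at $\varphi$}, such that the $(z-\zeta)^{-d_{\varphi,i}}e_i$ form a basis of $\Fq_\varphi$. Put $d_\varphi:=d_{\varphi,1}$ and $\Phi:=(d_\varphi)_\varphi$. We say that $\ulM$ has \emph{signature $(1,n-1)$ at $\psi\in H_E$} if the weights are
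\[
(d_\psi,d_\psi+1,\dots,d_\psi+1)\ \text{ at }\psi\qquad\text{and}\qquad(d_\varphi,\dots,d_\varphi)\ \text{ at every }\varphi\ne\psi.
\]
This is no condition if $n=1$. It holds with $E=Q$ for the dual of the motive of any Drinfeld module.

For $\omega\in\Fp_\psi$ let $q_v^{-v(\omega)}$ be the norm of its image in the lowest graded piece
\[
\CG_\psi:=\Fp_\psi\big/\bigl(\Fp_\psi\cap(z-\zeta)^{d_\psi+1}\Fq_\psi\bigr).
\]
Put $E_v:=E\otimes_QQ_v$. Call a cycle \emph{primitive} if it belongs to an $\CO_{E_v}$-basis of $\Koh_{1,v}(\ulM,A_v)\cong\CO_{E_v}^n$. Suppose that $c^{-1}u$ is primitive for some $c\in E_v^\times$, as is the case for every non-zero Betti cycle $u$. Then we set
\[
v_\psi(u):=v(\psi(c))\qquad\text{and}\qquad\bar v\bigl({\textstyle\int_u}\omega\bigr):=\int_{\GL_n(\CO_{E_v})}v\bigl({\textstyle\int_{gu}}\omega\bigr)\,dg.
\]
For an Artin character $\chi$ let $Z_v(\chi,s):=-L_v'(\chi,s)/(L_v(\chi,s)\log q_v)$, and let $\mu_{\Art,v}(\chi)$ be its conductor exponent. Both are extended linearly to class functions. We apply them to
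\[
a^0_{E,\psi,\Phi}(g):=\tfrac1{\#H_K}\textstyle\sum_{\eta\in H_K}d_{\eta^{-1}g\eta\psi}\qquad\text{and}\qquad\chi_E(g):=\#\{\varphi\in H_E\colon g\varphi=\varphi\}.
\]
A superscript $\eta\in H_K$ denotes base change along $\eta$.

\begin{Theorem}\label{ThmArtin}
Let $\ulM$ have signature $(1,n-1)$ at $\psi$ and arbitrary reduction at $v\ne\infty$. Let $\omega\in\Fp_\psi$ have non-zero image in $\CG_\psi$. For each $\eta\in H_K$ let $u_\eta\in\Koh_{1,v}(\ulM^\eta,Q_v)$ be an $E_v^\times$-multiple of a primitive cycle. Then
\begin{align*}
\frac1{\#H_K}\sum_{\eta}\bar v\bigl({\textstyle\int_{u_\eta}}\omega^\eta\bigr)\;=\;&Z_v(a^0_{E,\psi,\Phi},1)-\mu_{\Art,v}(a^0_{E,\psi,\Phi})-\frac{v(\mathfrak d_{E/Q})}{[E:Q]}\\
&+\frac{Z_v(\chi_E,1)-Z_v(\chi_E,n)}{[E:Q]}+\frac1{\#H_K}\sum_{\eta}\bigl(v(\omega^\eta)+v_{\eta\psi}(u_\eta)\bigr),
\end{align*}
where $\mathfrak d_{E/Q}$ is the discriminant.
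\end{Theorem}

For $n=1$ the integrand defining $\bar v$ is constant and the term with $\chi_E$ vanishes. One recovers \cite[Theorem~1.3]{HS}, with $v(\omega)$ as defined in the erratum to that article. The condition on the signature is optimal. For all other weights, the mean valuation of a local shtuka is not determined by its weights; see Proposition~\ref{PropOptimal}.

Our second result holds for all $A$-motives. Let $\Gamma\subset\BC_v^d$ be compact. Let $\Vdm_\nu(\Gamma)$ be the maximum of $|\det(x_i^\beta)_{i,\beta}|_v$, where $\beta$ runs through the monomials of degree $\le\nu$ and the $x_i$ are equally many points of $\Gamma$. Let $l_\nu$ be the sum of the degrees of these monomials. The \emph{transfinite diameter} is $\capa(\Gamma):=\lim_\nu\Vdm_\nu(\Gamma)^{1/l_\nu}$.

Choose an integer $j$ with $(z-\zeta)^j\Fq\subsetneq\Fp$ and put $W:=\Fp/(z-\zeta)^j\Fq$. For large $j$ this space surjects onto $\Koh^1_{\rm dR}(\ulM,K)$. Let $\tilde\pi_v$ be the $v$-adic Carlitz period, recalled in Section~\ref{SectLoc}. For $\omega\in W\otimes_K\BC_v$ and $u\in T:=\Koh_{1,v}(\ulM,A_v)$ put
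\[
P_\omega(u):=\Res_{z=\zeta}\bigl(\tilde\pi_v^{-j}\langle\omega,u\rangle_v\,dz\bigr)\in\BC_v.
\]
For $m\ge0$ define the Chebyshev constant
\begin{equation}\label{EqCh}
\ch_m(\omega):=\inf_{\xi_1,\dots,\xi_m\in W\otimes\BC_v}\ \max_{u\in T}\ \Bigl|P_\omega(u)+\sum_{i=1}^mP_{\xi_i}(u)^{1/q_v^i}\Bigr|_v.
\end{equation}

\begin{Theorem}\label{ThmCap}
Let $\ulM$ be any $A$-motive over any finite extension $K$ of $Q$, and let $v\ne\infty$. Let $d=\dim_KW$, and let $k\ge1$ satisfy $(z-\zeta)^kW=0$.
\begin{enumerate}
\item[(a)] For all $\omega\in W\otimes_K\BC_v$ and $m\ge0$,
\[
\|\omega\|_v\;\le\;\ch_m(\omega)\;\le\;q_v^{(2k-1)/(q_v^m(q_v-1))}\,\|\omega\|_v.
\]
\item[(b)] For every basis $\omega_1,\dots,\omega_d$ of $W$, the set $\Gamma_v:=\{(P_{\omega_1}(u),\dots,P_{\omega_d}(u))\colon u\in T\}$ has transfinite diameter
\[
\capa(\Gamma_v)=\|\omega_1\wedge\dots\wedge\omega_d\|_v^{1/d}.
\]
\item[(c)] If $d=1$ and $\omega\ne0$, then $\int_T\log|P_\omega(u)|_v\,du=\log\|\omega\|_v$.
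\end{enumerate}
\end{Theorem}

Here the norm of an element of $\bigwedge^d(W\otimes\BC_v)$ is the infimum of $\prod\|\xi_i\|_v$ over its representations $\xi_1\wedge\dots\wedge\xi_d$. In particular $\capa(\Gamma_v)=1$ for almost all $v$.

Our third result is a product formula. Let $\rho$ be a Drinfeld $A$-module of rank $r$ over $K$ with motive $\ulN$, and let $0\ne\omega\in\coker\tau_N$ be an invariant differential. At each place we take the geometric mean of the periods of $\omega$. For $v\ne\infty$ we use the Hodge-Tate map $\alpha\colon\Koh^1_v(\ulN,A_v)\to\coker\tau_N\otimes_K\BC_v$, which reduces a $\tau$-invariant modulo the image of $\tau_N$. At $\infty$ we use the period lattice $\Lambda\subset\BC_\infty$ of $(\rho,\omega)$ and the meromorphic continuation of $\CE(\Lambda,s):=\sum_{0\ne\lambda\in\Lambda}|\lambda|_\infty^{-s}$. We set
\[
\log\Pi_v(\omega):=\int_{\Koh^1_v(\ulN,A_v)}\log\Bigl|\frac{\omega}{\alpha(u)}\Bigr|_v\,du\qquad\text{and}\qquad\log\Pi_\infty(\omega):=-\frac{\CE'(\Lambda,0)}{\CE(\Lambda,0)}.
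\]
Fix $a\in A\smallsetminus\BF_q$. Let $\Delta^{\rm st}$ be the leading coefficient of $\rho_a$ in a model with stable reduction over a finite extension of $Q_v$. Put $\delta_v(\rho):=v(\Delta^{\rm st})/(|a|_\infty^r-1)\ge0$.

\begin{Theorem}\label{ThmProd}
For every Drinfeld module $\rho$ over $K$, almost all $\Pi_v(\omega^\eta)$ are equal to $1$, and
\[
\prod_{\text{\rm all }v}\ \prod_{\eta\in H_K}\Pi_v(\omega^\eta)\;=\;\prod_{v\ne\infty}\ \prod_{\eta\in H_K}q_v^{-\delta_v(\rho^\eta)}.
\]
The product is $1$ if and only if $\rho$ has potentially good reduction at all finite places of $K$.
\end{Theorem}

Example~\ref{ExDim2} shows that the analogous product formula for transfinite diameters fails in dimension two, even with potentially good reduction everywhere. We do not treat the product formula proposed in \cite{HS} for CM $A$-motives of higher dimension.

Several ideas below come from earlier work. In mixed characteristic, Fargues \cite{Far} computed the valuation of the Hodge-Tate map of a one-dimensional formal group from its torsion points, and Schneider and Teitelbaum \cite{ST} related the Lubin-Tate period to norms of polynomials. Our description of a local shtuka by vanishing conditions at the points $\zeta^{1/q_v^i}$ is modelled on the full faithfulness in Fargues's classification of Breuil-Kisin-Fargues modules; see \cite[\S\,4]{BMS}. The canonical norm is a metric form of Gardeyn's maximal models \cite{Gar2}. The appendix uses a variant of Conrad's digit principle \cite{Con}. The factor at $\infty$ in Theorem~\ref{ThmProd} is given by the Kronecker limit formula of \cite{Wei}.

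The article is organized as follows. Section~\ref{SectDri} reduces Theorem~\ref{ThmProd} to a local statement. Section~\ref{SectLoc} introduces local shtukas of arbitrary reduction and their canonical norms. In Section~\ref{SectPer} we prove Theorem~\ref{ThmCap} and complete the proof of Theorem~\ref{ThmProd}. In Section~\ref{SectArtin} we prove Theorem~\ref{ThmArtin} and its optimality. The appendix contains the potential theory.

\section{Drinfeld Modules}\label{SectDri}

For the Carlitz module, the numbers $\Pi_v$ are related to the absolute values in \cite[\S\,2]{HS} by
\[
\Pi_v(\omega)=\bigl|{\textstyle\int_u}\omega\bigr|_v\cdot q_v^{1/(q_v-1)}\quad(v\ne\infty)\qquad\text{and}\qquad\Pi_\infty(\omega)=\bigl|{\textstyle\int_u}\omega\bigr|_\infty\cdot\exp\bigl(-\zeta_A'(0)/\zeta_A(0)\bigr).
\]
So averaging over all cycles produces exactly the terms by which \cite[Convention~1.4]{HS} regularizes the divergent product.

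\begin{Example}\label{ExRank2}
The motive of a Drinfeld module of rank $2$ has weights $(0,1)$ for $E=Q$. For primitive $u$ and $v(\omega)=0$, Theorem~\ref{ThmLocArtin} gives
\[
\bar v\bigl({\textstyle\int_u}\omega\bigr)=\frac1{q_v-1}-\frac1{q_v^2-1}=\frac{q_v}{q_v^2-1}.
\]
If the local shtuka has complex multiplication by the integers of the unramified quadratic extension of $Q_v$, every primitive $u$ gives this value, by \cite[Theorem~5.13]{HS}. Suppose instead that it is the direct sum of an \'etale local shtuka and the Carlitz local shtuka, with $\omega$ in the first summand. Then $u=(u_1,u_2)$ gives the value $v(u_1)$, which is unbounded but has the same mean.
\end{Example}

Choose a coordinate $x$ on $\mathbb G_a$ with $\omega=dx$. Write $\rho_a(x)=ax+\dots+\Delta x^D$, where $D=|a|_\infty^r$. The following is a form of the Kronecker limit formula \cite{Wei}. We include its short proof.

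\begin{Lemma}\label{LemKron}
We have $\CE(\Lambda,0)=-1$ and $\Pi_\infty(\omega)=|\Delta|_\infty^{-1/(D-1)}$.
\end{Lemma}

\begin{proof}
Choose a closed ball around $0$ that contains representatives of $a^{-1}\Lambda/\Lambda$. Let $\Lambda_0$ and $\Lambda_0'$ be its intersections with $\Lambda$ and $a^{-1}\Lambda$. This ball and every larger one contains $D$ times as many points of $a^{-1}\Lambda$ as of $\Lambda$. Hence the series converges for $\operatorname{Re}s>r$, and
\[
(|a|_\infty^s-D)\,\CE(\Lambda,s)=\sum_{0\ne\mu\in\Lambda_0'}|\mu|_\infty^{-s}-D\sum_{0\ne\lambda\in\Lambda_0}|\lambda|_\infty^{-s}.
\]
This gives the continuation and the value $\CE(\Lambda,0)=-1$. For $\mu\in\Lambda'_0$ the exponential function of $\rho$ satisfies
\[
|\exp_\rho(\mu)|_\infty=\prod_{\lambda\in\Lambda_0}|\mu-\lambda|_\infty\Big/\prod_{0\ne\lambda\in\Lambda_0}|\lambda|_\infty.
\]
As $\mu$ runs through the non-zero classes of $\Lambda_0'/\Lambda_0$, the $\exp_\rho(\mu)$ run through the non-zero roots of $\rho_a$. Their product is $\pm a/\Delta$. Differentiating at $s=0$ therefore gives $-\log|a|_\infty+(1-D)\,\CE'(\Lambda,0)=-\log|a/\Delta|_\infty$.
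\end{proof}

Let $v\ne\infty$. By \cite[Proposition~7.1]{Dri} there is a $c\in(Q_v^\alg)^\times$ such that $\rho$ has stable reduction in the coordinate $x'=x/c$. This means that its coefficients are integral and that its reduction is a Drinfeld module of positive rank. In Section~\ref{SectPer} we prove the following

\begin{Proposition}\label{PropStable}
In this situation $\Pi_v(dx')=1$.
\end{Proposition}

\begin{proof}[Proof of Theorem~\ref{ThmProd}]
We have $\Delta^{\rm st}=c^{D-1}\Delta$ and $\omega=c\,dx'$. So Proposition~\ref{PropStable} gives
\[
\Pi_v(\omega)=|c|_v=q_v^{-\delta_v(\rho)}\,|\Delta|_v^{-1/(D-1)}.
\]
For almost all $v$ one can take $c=1$. Apply this and Lemma~\ref{LemKron} to every $\rho^\eta$, and use $\prod_v\prod_\eta|\eta(\Delta)|_v=1$. Finally, $\delta_v=0$ holds exactly when the stable reduction has rank $r$.
\end{proof}

\section{Local Shtukas of Arbitrary Reduction}\label{SectLoc}

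From now on fix $v\ne\infty$. Let $L\subset\BC_v$ be a finite extension of $Q_v$ with valuation ring $R$ and uniformizer $\pi_L$. Let $\CO$ be the valuation ring of $\BC_v$. Put $\CB^+:=\CO\dbl z\dbr$ and $\CB:=\CB^+[1/\zeta]$, and let $\CF$ be their fraction field.

The Gauss norm $|\sum c_iz^i|:=\sup|c_i|_v$ is multiplicative on $\CB$, being the limit of the Gauss norms of radius $<1$. It extends to $\CF$. Let $\hat\sigma$ be the automorphism that raises coefficients to the power $q_v$. It satisfies $|\hat\sigma f|=|f|^{q_v}$. The embedding $A\otimes_{\BF_q}\CO\to\CB^+$ induced by $A_v=\BF_v\dbl z\dbr$ is isometric, because it remains injective after reducing the coefficients.

As in \cite[\S\,2]{HS} choose $0\ne\ell=\sum c_iz^i\in\CB^+$ with $\hat\sigma(\ell)=(z-\zeta)\ell$. Its coefficients satisfy $v(c_i)=q_v^{-i}/(q_v-1)$. The $v$-adic Carlitz period is $\tilde\pi_v:=(z-\zeta)\ell$. For $m\ge0$ put $\ell_m:=\hat\sigma^{-m}(\ell)$. At $z=\zeta$ its constant term dominates, so
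\begin{equation}\label{EqEll}
v\bigl(\ell_m(\zeta)\bigr)=\frac1{q_v^m(q_v-1)}.
\end{equation}

\begin{Definition}
A \emph{generic local shtuka} over $L$ is a finite free $R\dbl z\dbr[1/\zeta]$-module $\hat M$ with an isomorphism $\tau_{\hat M}\colon\hat\sigma^*\hat M[\frac1{z-\zeta}]\to\hat M[\frac1{z-\zeta}]$. It is \emph{effective} if $\tau_{\hat M}(\hat\sigma^*\hat M)\subset\hat M$. It has \emph{good reduction} if it arises from a local shtuka over $R$ by inverting $\zeta$.
\end{Definition}

We write $\tau:=\tau_{\hat M}\circ\hat\sigma^*$, and we indicate extension of scalars by a subscript. The $\tau$-invariants in $\hat M_{\BC_v\dbl z\dbr}$ form an $A_v$-module $\Koh^1_v(\hat M)$. By Lang's theorem it is spanned by a basis of $\hat M_{\BC_v\dbl z\dbr}$. Its dual is denoted $\Koh_{1,v}(\hat M)$. The lattices $\Fp$ and $\Fq$ over $L\dbl z-\zeta\dbr$ are defined as for $A$-motives.

Every $A$-motive $\ulM$ over $K\subset L$ gives a generic local shtuka
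\[
\hat M_v(\ulM):=\bigl(M\otimes_{A_K}R\dbl z\dbr[1/\zeta],\ \tau^{[\BF_v:\BF_q]}\bigr).
\]
It has the same $v$-adic realization and, over $L$, the same $\Fp$ and $\Fq$ as $\ulM$. Indeed, the identifications in \cite[3.2--3.4]{HS} only use that $\sigma^{i*}\tau_M$ is invertible over $R\dbl z\dbr[1/\zeta]$ for $0<i<[\BF_v:\BF_q]$.

\begin{Lemma}\label{LemBounded}
Suppose that $(z-\zeta)^{k'}\tau_{\hat M}$ and $(z-\zeta)^k\tau_{\hat M}^{-1}$ have no pole at $z=\zeta$. Then, with $H:=\Koh^1_v(\hat M)$,
\[
\ell^{k'}\hat M_\CB\subset H_\CB\qquad\text{and}\qquad\ell^kH_\CB\subset\hat M_\CB.
\]
\end{Lemma}

\begin{proof}
Let $U$ be the matrix of $\tau_{\hat M}$. Let the columns of $\Psi$ be a basis of $H$, so that $\Psi=U\hat\sigma(\Psi)$. The matrices $X=\ell^{k'}\Psi^{-1}$ and $X=\ell^k\Psi$ over $\BC_v\dbl z\dbr$ satisfy $\hat\sigma(X)=XG$, respectively $\hat\sigma(X)=GX$, for a matrix $G$ over $\CB$. Let $x_i$ be the largest absolute value of a coefficient of $X\bmod z^i$. Then $x_i^{q_v}\le|G|\,x_i$, so the $x_i$ are bounded.
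\end{proof}

By \eqref{EqEll} the series $\ell$ is a unit in $\BC_v\dbl z-\zeta\dbr$. So the lemma identifies $H$ and $\hat M$ after extending scalars to this ring. The period is $\langle\omega,u\rangle_v:=u(\tau_{\hat M}\omega)$. This is the construction of \cite[Remark~3.5]{HS}. For effective $\hat M$ we also obtain the $\CB$-linear Hodge-Tate map $\alpha\colon H_\CB\to\coker\tau_{\hat M}\otimes_L\BC_v$, which is functorial in $\hat M$.

The canonical norm on $\hat M_\CF$ is $\|m\|_v:=\lim\|\tau^i(m)\|_b^{1/q_v^i}$. We view $\hat\sigma^*\hat M_\CB$ inside $\hat M_\CF$ through $\tau_{\hat M}$. Quotients of $\hat\sigma^*\hat M_\CB$ and $\hat M_\CB$ carry the quotient norms.

\begin{Lemma}\label{LemNorm}
\begin{enumerate}
\item[(a)] The canonical norms on $\hat M_\CF$ and $M\otimes F$ exist and are independent of $b$. They equal $\|\,.\,\|_b$ if the matrix of $\tau$ in the basis $b$ and its inverse have entries of absolute value $\le1$. This applies to a basis of a good model and to a basis of $\Koh^1_v(\hat M)$.
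\item[(b)] On quotients of $\Fp$ of finite length, the quotient seminorms are norms. For $\hat M=\hat M_v(\ulM)$ they agree with those of Definition~\ref{DefNorm}.
\item[(c)] Suppose that $\hat N:=\hat M^\vee$ is effective. Put $W:=\Fp/\Fq$ and $V:=\coker\tau_{\hat N}$. Then
\[
(\omega,x):=\Res_{z=\zeta}\,x(\tau_{\hat M}\omega)\,dz
\]
is a perfect pairing of $W_{\BC_v}$ with $V_{\BC_v}$, and their norms are dual to each other.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) We have $\|\tau^i(m)\|_b^{1/q_v^i}=\|m\|_{b_i}$ for the basis $b_i:=\tau^{-i}(b)$. Let $c$ bound the entries of the matrix of $\tau$ and of its inverse. Then the ratio $\|\,.\,\|_{b_i}/\|\,.\,\|_{b_{i-1}}$ lies between $c^{-1/q_v^i}$ and $c^{1/q_v^i}$. So the logarithms of these norms converge uniformly, and the sequence is constant if $c=1$. Any two maximum norms have bounded ratio, so the limit is independent of $b$. The same argument works over $F$.

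If $b$ is defined over $L$, each $b_i$ is defined over a finite extension of $L$. Moreover $b\mapsto b_i$ commutes with passing to dual bases. By uniform convergence it therefore suffices to prove (b) and (c) with $\|\,.\,\|_v$ replaced by $\|\,.\,\|_b$, for a basis $b$ defined over $L$.

(b) Let $S$ be $A\otimes_{\BF_q}R$ or $R\dbl z\dbr$. Let $P$ be a finite projective $S[1/\zeta]$-module and $b$ a basis of its generic fiber. The unit ball $P^b\subset P$ of $\|\,.\,\|_b$ is a reflexive $S$-lattice. It is projective, since $S$ is regular of dimension two. Its dual is the unit ball of $P^\vee$ for the dual basis, and generates the lattice spanned by this basis over $S_{(\pi_L)}$. Hence $\|m\|_b=\max|f(m)|$, where $f$ runs through generators of $(P^b)^\vee$. This remains true after extending scalars to $S'=A\otimes\CO$ or $S'=\CB^+$. So $P^b\otimes_SS'$ is the unit ball of $P\otimes_SS'$.

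Apply this to $P=\sigma^*M$ and $P=\hat\sigma^*\hat M$. The rings $A\otimes R$ and $R\dbl z\dbr$ have the same image $R[z]/(z-\zeta)^k$ in $L\dbl z-\zeta\dbr/(z-\zeta)^k$. So in a quotient of $\Fp$ of finite length the image of $P^b$ is an $R$-lattice, the same in both cases, and it defines the quotient norm.

(c) Take $S=R\dbl z\dbr$. Let $\CN'\subset\CN$ be the unit balls of $\tau_{\hat N}(\hat\sigma^*\hat N)\subset\hat N$. Then $\mathcal V:=\CN/\CN'$ is the $R$-lattice that defines the norm on $V$. The norm on $W$ is defined by
\[
\CN'^\vee/\CN^\vee=\operatorname{Ext}^1_S(\mathcal V,S)=\Hom_S\bigl(\mathcal V,S[\tfrac1{z-\zeta}]/S\bigr).
\]
The residue identifies the last module with $\Hom_R(\mathcal V,R)$.
\end{proof}

\section{Periods of Local Shtukas}\label{SectPer}

Theorem~\ref{ThmCap} follows from Lemma~\ref{LemNorm}(b) and the next result.

\begin{Theorem}\label{ThmLocCap}
The assertions of Theorem~\ref{ThmCap} hold for every generic local shtuka $\hat M$.
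\end{Theorem}

\begin{proof}
By Proposition~\ref{PropApp} it suffices to prove (a).

\emph{Step 1: reduction to $j=0$.} Replace $\tau_{\hat M}$ by $(z-\zeta)^{-j}\tau_{\hat M}$. This multiplies $\Fq$ by $(z-\zeta)^j$, the $\tau$-invariants by $\ell^j$, and the periods by $\tilde\pi_v^{-j}$. It does not change the norms, because $|z-\zeta|=1$. So we may assume $j=0$.

Then $\hat N:=\hat M^\vee$ is effective and $T=\Koh^1_v(\hat N)$. Write $N:=\hat N_\CB$. Lemma~\ref{LemBounded} gives
\begin{equation}\label{EqSandwich}
\ell^kT_\CB\subset N\subset T_\CB.
\end{equation}
The map $\tau$ on $N$ is the restriction of the bijection $\mathrm{id}\otimes\hat\sigma$ of $T_\CB$, which we also call $\tau$. The restriction of $\alpha\colon T_\CB\to V_{\BC_v}=N/\tau N$ to $N$ is the projection, and $P_\omega(u)=(\omega,\alpha(u))$. By Lemma~\ref{LemNorm}(a) the unit ball of $N$ is $N\cap T_{\CB^+}$. So Lemma~\ref{LemNorm}(c) gives
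\begin{equation}\label{EqDual1}
\|\omega\|_v=\sup\bigl\{|(\omega,\alpha(f))|_v\colon f\in N\cap T_{\CB^+}\bigr\}.
\end{equation}

\emph{Step 2: a dual formula for $\ch_m$.} Consider the $\CB^+$-module
\[
S_m:=\{f\in T_{\CB^+}\colon\alpha(\tau^if)=0\text{ for }1\le i\le m\}.
\]
We claim that
\begin{equation}\label{EqDual2}
\ch_m(\omega)=\sup\bigl\{|(\omega,\alpha(f))|_v\colon f\in S_m\bigr\}.
\end{equation}
The products $\epsilon_s$ of the powers of $z$ with the elements of an $A_v$-basis of $T$ form a topological $\BF_v$-basis of $T$. A continuous $\BF_v$-linear function $P\colon T\to\BC_v$ is the same as a null sequence $(P(\epsilon_s))_s$, with the same supremum norm. It extends to $T_{\CB^+}=\prod_s\CO\epsilon_s$ by $P(\sum c_s\epsilon_s):=\sum c_sP(\epsilon_s)$. The extension of $P_\xi^{1/q_v^i}$ is $f\mapsto(\xi,\alpha(\tau^if))^{1/q_v^i}$, because this map is $\CO$-linear and $z$-adically continuous. Thus $S_m$ is the annihilator in $T_{\CB^+}$ of the finite dimensional space $\mathcal W$ of all functions $\sum_{i=1}^mP_{\xi_i}^{1/q_v^i}$. Since $\ch_m(\omega)$ is the distance from $P_\omega$ to $\mathcal W$, we get ``$\ge$'' in \eqref{EqDual2}.

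Gaussian elimination with pivots of maximal absolute value gives a basis $(w_a)$ of $\mathcal W$ consisting of functions of norm $1$, and indices $s_a$ with $w_a(\epsilon_{s_{a'}})=\delta_{a,a'}$. The elements $f_s:=\epsilon_s-\sum_aw_a(\epsilon_s)\epsilon_{s_a}$ lie in $S_m$. The function $P_\omega-\sum_aP_\omega(\epsilon_{s_a})w_a$ takes the value $P_\omega(f_s)$ at $\epsilon_s$. This proves ``$\le$''.

\emph{Step 3: comparison.} We show that
\begin{equation}\label{EqKey}
\ell_m^k\,S_m\;\subset\;N\cap T_{\CB^+}\;\subset\;S_m.
\end{equation}
The second inclusion holds because $\tau^iN\subset\tau N$ for $i\ge1$. For the first, let $f\in S_m$ and put $g:=\ell_m^kf\in S_m$. By \eqref{EqSandwich} we have $\tau^mg=\ell^k\tau^mf\in N$. Suppose $\tau^ig\in N$ for some $1\le i\le m$. Then $\alpha(\tau^ig)=0$ means $\tau^ig\in\tau N$, so $\tau^{i-1}g\in N$. Descending induction gives $g\in N$.

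The second inclusion in \eqref{EqKey}, together with \eqref{EqDual1} and \eqref{EqDual2}, gives $\|\omega\|_v\le\ch_m(\omega)$. For the upper bound write $\ell_m=c+(z-\zeta)h$ with $c=\ell_m(\zeta)$ and $h\in\CB^+$. Put
\[
h':=\sum_{i=0}^{k-1}\binom{-k}{i}c^{k-1-i}(z-\zeta)^ih^i\;\in\;\CB^+.
\]
Then $h'\ell_m^k\equiv c^{2k-1}$ modulo $(z-\zeta)^k$, and $(z-\zeta)^k$ kills $V$. For $f\in S_m$ we obtain $c^{2k-1}\alpha(f)=\alpha(h'\ell_m^kf)$, where $h'\ell_m^kf\in N\cap T_{\CB^+}$. Hence $\ch_m(\omega)\le|c|_v^{-(2k-1)}\|\omega\|_v$, and \eqref{EqEll} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropStable}]
Let the stable model be defined over $R$, and write $A_R:=A\otimes_{\BF_q}R$. Consider the $A_R$-module $\CN:=R\{\tau\}$ of $\BF_q$-linear polynomials in $x'$. It is flat over $R$. The module $\CN/\pi_L\CN$ is finite projective over $A_R/(\pi_L)$, being the motive of a Drinfeld module. By Nakayama's lemma and the flatness criterion for nilpotent ideals, $\CN/\pi_L^i\CN$ is finite projective over $A_R/(\pi_L^i)$ for all $i$. Therefore
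\[
\hat\CN:=\varprojlim_i\ (\CN/\pi_L^i\CN)\otimes_{A_R}R\dbl z\dbr
\]
is finite free over $R\dbl z\dbr$, and it is generated by the image of $\CN$.

The cokernel of the linearization of $\tau^{[\BF_v:\BF_q]}$ on $\CN$ has a filtration with graded pieces $R\tau^i$ for $0\le i<[\BF_v:\BF_q]$. Only the piece $i=0$ survives in $\hat\CN$. So $\hat\CN$ is an effective local shtuka over $R$ whose Frobenius has cokernel $R\,dx'$. Theorem~\ref{ThmLocCap}(c), applied to the dual of $\hat\CN[1/\zeta]$, says that $\log|\alpha(u)/dx'|_v$ has mean zero on $\Koh^1_v(\hat\CN[1/\zeta])$.

The morphism $\hat M_v(\ulN)\to\hat\CN[1/\zeta]$ is surjective and is the identity on the cokernels $L\,dx'$. It is surjective on $\Koh^1_v$, because $\BC_v\dbl z\dbr$ is faithfully flat over $A_v$. So it carries Haar measure to Haar measure, and the claim follows from the functoriality of $\alpha$.
\end{proof}

\begin{Example}\label{ExDim2}
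Let $A=\BF_q[t]$ and $K=\BF_q(\theta)$, where $\theta$ is the image of $t$. For $x=\theta^{-i}$ let $\ulN_i$ be the $A$-motive with basis $e_1,e_2$ and
\[
\tau e_1=(t-\theta)e_1,\qquad\tau e_2=(t-\theta)e_2+xe_1.
\]
In each realization the $\tau$-invariants have a basis $u_1=\gamma e_1$, $u_2=\gamma(e_2+ye_1)$, where $\gamma=(t-\theta)\sigma(\gamma)$ and $y-\sigma(y)=x/(t-\theta)$.

The motive has good reduction at all finite $v\ne(t)$. To study $v=(t)$, expand $x/(t-\theta)$ in powers of $t-1$. The coefficients lie in $\theta^{-i}\BF_q\dbl\theta\dbr$, which is finite modulo $\BF_q\dbl\theta\dbr$. So inertia at $\theta=0$ acts on the $(t-1)$-adic realization through a finite group. By Gardeyn's criterion \cite{Gar1}, an unramified realization prime to $v$ implies good reduction. Thus $\ulN_i$ has potentially good reduction everywhere.

Let $\Gamma_v$ be the set $\alpha(\Koh^1_v(\ulN_i,A_v))$, written in the basis $e_1,e_2$ of $\coker\tau$. Since $dz/dt\in A_v^\times$, this is the set in Theorem~\ref{ThmCap}(b) for $\ulN_i^\vee$, for $j=0$, and for a basis independent of $v$. We have $\capa(\Gamma_v)=1$ for $v\ne(t)$. For $v=(t)$ take $z=t$ and write $\alpha(u_2)=ce_2+c'e_1$, where $c=\ell(\zeta)^{-1}$. For $f\in\BF_q\dbl t\dbr$ we get
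\[
\alpha(fu_2)=f(\theta)\,(ce_2+c'e_1)-xc\,f'(\theta)\,e_1.
\]
So $\Gamma_v$ contains the image of $\{(f(\theta),f'(\theta))\}$ under a linear map of determinant $\pm xc^2$. The latter set has positive transfinite diameter, by Theorem~\ref{ThmCap} for the dual of the tensor square of the Carlitz motive. Hence $\prod_{v\ne\infty}\capa(\Gamma_v)\ge\mathrm{const}\cdot q^{i/2}$, which tends to infinity.

At $\infty$ we can take $y=\sum_{m\ge0}x^{q^m}/(t-\theta^{q^m})$. So $\ulN_i$ is uniformizable, and as $i\to\infty$ its period matrix and Hodge-Pink lattice converge to those for $x=0$. Therefore no positive factor that depends continuously on these data at $\infty$ can make the product equal to $1$ for all $i$.
\end{Example}

\section{Local Shtukas with Endomorphisms}\label{SectArtin}

\begin{Point}\label{PointTwist}
Let $E_v$ be a separable field extension of $Q_v$ with ramification index $e$, uniformizer $y$, and residue field of order $\tilde q$. Assume that $L$ contains its conjugates. Fix $\psi\in H_{E_v}:=\Hom_{Q_v}(E_v,L)$, and let $\FD$ be the different of $\psi(E_v)/Q_v$. Put $a_{\psi,\varphi}(g):=\delta_{g\psi,\varphi}$. The maps $Z_v$ and $\mu_{\Art,v}$ extend linearly to such functions by \cite[Proposition~5.18]{HS}.

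We recall the rank one objects of \cite[5.1 and 5.12]{HS}. For each $\varphi$ there is a divisor $\tau_\varphi$ of $z-\zeta$ in $\CO_{E_v,R}:=\CO_{E_v}\otimes_{A_v}R\dbl z\dbr$ such that the local shtuka $(\CO_{E_v,R},\tau_\varphi)$ has weight $1$ at $\varphi$ and weight $0$ elsewhere. Let $\check u_\varphi$ be the generator of its $\tau$-invariants chosen there. Let $\Omega(\varphi,\psi)\in\BC_v\dpl z-\zeta\dpr$ be the $\psi$-component of $\tau_\varphi/\check u_\varphi$. By \cite[Theorem~5.20 and Lemma~5.17]{HS},
\begin{gather}
v\bigl(\Omega(\varphi,\psi)\bigr)=Z_v(a_{\psi,\varphi},1)-\mu_{\Art,v}(a_{\psi,\varphi}),\label{EqOmega}\\
Z_v(a_{\psi,\psi},s)=\frac1{e(\tilde q^s-1)},\qquad\mu_{\Art,v}(a_{\psi,\psi})=v(\FD).\label{EqZ}
\end{gather}

Let $\hat M$ be a generic local shtuka of rank $n[E_v:Q_v]$ with an action of $\CO_{E_v}$. It is free of rank $n$ over $\CO_{E_v,R}[1/\zeta]$, since this ring is a product of principal ideal domains that $\hat\sigma$ permutes transitively. We use the notation of the introduction for $\hat M$, and we make two observations.

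First, let $\vartheta=\prod_\varphi\tau_\varphi^{m_\varphi}$ with $m_\varphi\in\mathbb Z$, and replace $\tau_{\hat M}$ by $\vartheta\tau_{\hat M}$. This adds $m_\varphi$ to the weights at $\varphi$ and multiplies the $\tau$-invariants by $\prod\check u_\varphi^{m_\varphi}$. So it multiplies the periods of $\omega\in\Fp_\psi$ by $\prod\Omega(\varphi,\psi)^{m_\varphi}$. It does not change the canonical norms. To see this, take for $b$ an $R\dbl z\dbr$-basis of a free $\CO_{E_v,R}$-lattice in $\hat M$. Every $\tau_\varphi$ is an isometry for $\|\,.\,\|_b$, because it divides $z-\zeta$.

Second, put $T:=\Koh_{1,v}(\hat M)\cong\CO_{E_v}^n$. The cycles $y^iu$ with $u$ primitive form a set of measure $(1-\tilde q^{-n})\tilde q^{-ni}$. For $\omega\in\Fp_\psi$ and $c\in E_v^\times$ we have $v(\int_{cu}\omega)=v(\int_u\omega)+v(\psi(c))$. Since $\GL_n(\CO_{E_v})$ acts transitively on primitive cycles, summing over $i$ gives
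\begin{equation}\label{EqMean}
\bar v\bigl({\textstyle\int_u}\omega\bigr)=\int_Tv\bigl({\textstyle\int_{u'}}\omega\bigr)\,du'-\frac1{e(\tilde q^n-1)}+v_\psi(u).
\end{equation}
\end{Point}

\begin{Theorem}\label{ThmLocArtin}
Let $\hat M$ have signature $(1,n-1)$ at $\psi$, and put $a_{\psi,\Phi}(g):=d_{g\psi}$. Let $\omega\in\Fp_\psi$ have non-zero image in $\CG_\psi$, and let $0\ne u\in T\otimes_{A_v}Q_v$. Then
\[
\bar v\bigl({\textstyle\int_u}\omega\bigr)=Z_v(a_{\psi,\Phi},1)-\mu_{\Art,v}(a_{\psi,\Phi})-v(\FD)+Z_v(a_{\psi,\psi},1)-Z_v(a_{\psi,\psi},n)+v(\omega)+v_\psi(u).
\]
\end{Theorem}

\begin{proof}
Put $\vartheta:=\tau_\psi\prod_\varphi\tau_\varphi^{d_\varphi}$ and $\hat M_1:=(\hat M,\vartheta^{-1}\tau_{\hat M})$. All weights of $\hat M_1$ vanish, except for a single weight $-1$ at $\psi$. So its Hodge-Pink lattice is contained in $\Fp$, and the quotient is the line $\CG_\psi$.

Apply Theorem~\ref{ThmLocCap}(c) to $\hat M_1$ with $j=0$. The residue of $\langle\omega,u'\rangle_v$ has mean valuation $v(\omega)$ on $T$. In particular it is non-zero for almost all $u'$. It is then the leading coefficient, because the pole is at most simple. Twisting back by $\vartheta$, we obtain for $\hat M$
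\[
\int_Tv\bigl({\textstyle\int_{u'}}\omega\bigr)\,du'=v(\omega)+v\bigl(\Omega(\psi,\psi)\bigr)+\sum_\varphi d_\varphi\,v\bigl(\Omega(\varphi,\psi)\bigr).
\]
Now use \eqref{EqOmega}, \eqref{EqZ} and \eqref{EqMean}.
\end{proof}

\begin{Proposition}\label{PropOptimal}
Fix $E_v$, $\psi$, $n$ and weights $(d_{\varphi,i})$. Consider all local shtukas with good reduction over finite extensions of $Q_v$ that have an action of $\CO_{E_v}$ and these weights. Consider all primitive $u$ and all $\omega\in\Fp_\psi$ with $v(\omega)=0$. Then $\bar v(\int_u\omega)$ takes only one value if and only if the weights have signature $(1,n-1)$ at $\psi$.
\end{Proposition}

\begin{proof}
Sufficiency is Theorem~\ref{ThmLocArtin}. Assume conversely that there is only one value. By \eqref{EqMean} the same holds for $I:=\int_Tv(\int_{u'}\omega)\,du'$. We test this on direct sums of local shtukas with complex multiplication. If $\omega$ lies in one summand, then $I$ can be computed in that summand.

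Choose one weight $m_\varphi$ at each $\varphi$, with $m_\psi=d_\psi$. There is a direct sum with the given weights whose first summand has CM-type $(m_\varphi)$. For $\omega$ in this summand, the case $n=1$ gives
\[
I=\sum_\varphi m_\varphi\,v\bigl(\Omega(\varphi,\psi)\bigr)-v(\FD)+\frac1{e(\tilde q-1)}.
\]
By \cite[Theorem~5.13(b)]{HS} we have $v(\Omega(\varphi,\psi))>0$ for $\varphi\ne\psi$. So all weights at such a $\varphi$ are equal. After a twist as in \ref{PointTwist} we may assume that all $d_\varphi$ vanish. Then $I=\frac1{e(\tilde q-1)}-v(\FD)$.

Let $m=d_{\psi,i}$ with $i\ge2$. Let $\psi'$ and $\psi''$ be the extensions of $\psi$ to the unramified quadratic extension $E'$ of $E_v$. Take a first summand with complex multiplication by $\CO_{E'}$, of weight $m$ at $\psi''$ and $0$ elsewhere. Let $\omega$ be its standard generator at $\psi'$. It has $v(\omega)=0$, because $\CO_{E'}$ is \'etale over $\CO_{E_v}$. Again by \cite[Theorem~5.13(b)]{HS}, we have $v(\Omega(\psi'',\psi'))=\tilde q/(e(\tilde q^2-1))$. Hence
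\[
I=\frac{m\tilde q+1}{e(\tilde q^2-1)}-v(\FD).
\]
The two values of $I$ agree only for $m=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmArtin}]
The generic local shtuka $\hat M_v(\ulM^\eta)$ is a direct sum indexed by the field factors of $E\otimes_QQ_v$. Its canonical norm is the maximum of the norms of the summands. The periods of $\omega^\eta$ only involve the factor through which $\eta\psi$ factors. That summand has signature $(1,n-1)$ at $\eta\psi$, and its smallest weight at $\varphi$ is $d_{\eta^{-1}\varphi}$.

Apply Theorem~\ref{ThmLocArtin} to it and average over $\eta$. The functions $g\mapsto d_{\eta^{-1}g\eta\psi}$ average to $a^0_{E,\psi,\Phi}$. The functions $a_{\eta\psi,\eta\psi}$ average to $\chi_E/[E:Q]$. The valuations of the differents average to $v(\mathfrak d_{E/Q})/[E:Q]$, since the discriminant is the norm of the different.
\end{proof}

\appendix
\section{Appendix: Transfinite Diameters of Compact Subgroups}

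Here we write $q$ for $q_v$. Let $W$ be a normed $\BC_v$-vector space of dimension $d$, and let $\Gamma\subset W^\vee$ be a compact $\BF_q$-subspace. Define $\ch_m$ by \eqref{EqCh}, with $\Gamma$ in place of $T$ and $P_\omega=\omega|_\Gamma$.

\begin{Proposition}\label{PropApp}
Assume that there is a constant $\kappa$ with $\|\omega\|\le\ch_m(\omega)\le\kappa^{1/q^m}\|\omega\|$ for all $\omega$ and $m$. Then in the coordinates given by a basis $\omega_1,\dots,\omega_d$ of $W$ we have $\capa(\Gamma)=\|\omega_1\wedge\dots\wedge\omega_d\|^{1/d}$. If $d=1$, then moreover $\int_\Gamma\log|\omega_1|_v=\log\|\omega_1\|$.
\end{Proposition}

\begin{proof}
Let $\varepsilon>0$. Choose a basis $X_1,\dots,X_d$ of $W$ whose maximum norm $\|\,.\,\|'$ satisfies $\|\,.\,\|'\le\|\,.\,\|\le(1+\varepsilon)\|\,.\,\|'$. We first work in these coordinates.

Let $\mathcal A_m$ be the span of the polynomials $\omega^{q^i}$ for $\omega\in W$ and $i\le m$. The supremum on $\Gamma$ induces on $\mathcal A_m/\mathcal A_{m-1}$ the norm $\omega^{q^m}\mapsto\ch_m(\omega)^{q^m}$. In particular it is a norm on $\mathcal A_m$. Gaussian elimination extends an orthonormal basis of $\mathcal A_{m-1}$ to one of $\mathcal A_m$ by elements $e_{1,m},\dots,e_{d,m}$. By the elementary divisor theorem over $\CO$, we may assume that $e_{i,m}$ has leading form $c_{i,m}Y_{i,m}^{q^m}$, where $(Y_{i,m})_i$ is an $\CO$-basis of $\sum\CO X_i$. The hypothesis gives
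\begin{equation}\label{EqC}
1\le|c_{i,m}|_v^{-1}\le\kappa(1+\varepsilon)^{q^m}.
\end{equation}

For a finitely supported family $a=(a_{i,m})$ with $0\le a_{i,m}<q$ put $e^a:=\prod e_{i,m}^{a_{i,m}}$. Its leading form is $c^aY^a$, where $c^a:=\prod c_{i,m}^{a_{i,m}}$ and $Y^a:=\prod Y_{i,m}^{q^ma_{i,m}}$. The $Y^a$ form a homogeneous $\CO$-basis of $\CO[X_1,\dots,X_d]$. Indeed, the monomials in the $Y_{i,0}$ with exponents $<q$ form a basis over $\CO[X_1^q,\dots,X_d^q]$, and one iterates.

We claim that the $e^a$ are orthonormal on $\Gamma$. Let $\bar\BF$ be the residue field of $\CO$. The reductions of finitely many $e_{i,m}$ are linearly independent $\BF_q$-linear maps $\Gamma\to\bar\BF$. They factor through a finite quotient $\BF_q^s$ of $\Gamma$. The ring of functions on this quotient is $\bar\BF[Z_1,\dots,Z_s]/(Z_i^q-Z_i)$. Its graded ring for the degree filtration is $\bar\BF[Z_1,\dots,Z_s]/(Z_i^q)$. The ideal $(Z_1^q,\dots,Z_s^q)$ is generated by the $q$-th powers of any $\bar\BF$-basis of the linear forms. So the monomials with exponents $<q$ in any such basis are linearly independent functions. This proves the claim.

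Let $h_\nu=\binom{\nu+d}{d}$, so that $l_\nu=h_\nu\nu d/(d+1)$. There are $h_\nu$ polynomials $e^a$ of degree $\le\nu$. By the claim, the maximum of $|\det(e^a(x_i))|_v$ over $x_i\in\Gamma$ is $1$. Comparing the $e^a$ with the monomials gives $\Vdm_\nu(\Gamma)=\prod_{\deg e^a\le\nu}|c^a|_v^{-1}$. Thus by \eqref{EqC}
\[
0\le\log\Vdm_\nu(\Gamma)\le l_\nu\log(1+\varepsilon)+h_\nu\,d(q-1)(1+\log_q\nu)\log\kappa.
\]
So all limit points of $\Vdm_\nu(\Gamma)^{1/l_\nu}$ lie in $[1,1+\varepsilon]$. Passing to the coordinates $\omega_i$ multiplies $\Vdm_\nu(\Gamma)^{1/l_\nu}$ by $(\|\omega_1\wedge\dots\wedge\omega_d\|')^{1/d}$. Letting $\varepsilon\to0$ proves the first assertion.

Now let $d=1$. View $\Gamma$ inside $\BC_v$ through $\omega_1$, and put $I:=\int_\Gamma\log|x|_v\,dx$. For $c\in\BC_v$ let $x_0\in\Gamma$ be a nearest point. Then $|x-c|_v\ge|x-x_0|_v$ on $\Gamma$, so $\int_\Gamma\log|x-c|_v\,dx\ge I$. Factoring a monic polynomial of degree $q^m$ into linear factors gives $\log\ch_m(\omega_1)\ge I$. Hence $\log\|\omega_1\|\ge I$.

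Conversely, for $\delta>0$ choose an $\BF_q$-linear complement $U$ of the open subspace $\{x\in\Gamma\colon|x|_v\le\delta\}$, say with $\#U=q^m$. The polynomial $f(x):=\prod_{c\in U}(x-c)$ is monic and $\BF_q$-linear. On $\Gamma$ it satisfies $|f|_v\le\delta\prod_{0\ne c\in U}|c|_v$. Therefore
\[
\log\|\omega_1\|\le\log\ch_m(\omega_1)\le\int_\Gamma\log\max(|x|_v,\delta)\,dx.
\]
The right side tends to $I$ as $\delta\to0$, by monotone convergence.
\end{proof}

\end{document}
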